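\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}

\title{A Short Proof of Variable Selection Consistency\\ for Gaussian Process Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Tokdar proved that a rescaled Gaussian process prior with stochastic variable selection consistently identifies the relevant predictors of a regression function of limited smoothness, even in very high dimension. Their argument rests on a posterior contraction theorem and on two-sided small ball estimates. A short, self-contained proof is given here that needs neither. For each relevant predictor, one explicit statistic rules out all models that vary slowly, or not at all, in that predictor. Every wrong model that survives has negligible prior mass. The proof uses fewer assumptions than the original, allows the number of predictors to grow faster, and gives a rate of decay for the posterior probability of a wrong selection.
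\end{abstract}

\section{Introduction}

Recovering the relevant predictors in the nonparametric regression model
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\epsilon_i,\qquad \epsilon_i\mid X_i\overset{iid}{\sim}N(0,\sigma^2),\qquad i=1,\dots,n,
\end{equation}
is possible even when the candidates far outnumber the observations \cite{CD}. A popular Bayesian method draws a random subset of predictors and places a randomly rescaled Gaussian process (GP) on that subset. Such priors adapt to the smoothness and the sparsity of $f$ \cite{VZ09,YT}. Yang and Pati \cite{YP} related their selection behavior to anti-concentration of the prior. Jiang and Tokdar \cite{JT} proved that the posterior probability of the true subset tends to one when the design is Gaussian and the true function has limited Sobolev smoothness. A recent survey is \cite{Cai}.

The proof in \cite{JT}, the only one we know of, goes through estimation. It establishes a contraction rate in $L_2$, and then shows that oversized models put too little prior mass near the truth to attain that rate. This takes a Karhunen--Lo\`eve expansion, metric entropy bounds for reproducing kernel Hilbert spaces, their conversion to small ball probabilities, a sieve, and an optimization over the rescaling level in three regimes of model size.

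Can selection consistency be proved without estimating $f$ at all? We show that it can. A finite difference of high order along one coordinate nearly annihilates a GP that varies slowly in that coordinate, whatever other predictors it involves. The same difference does not annihilate a function of limited smoothness. We turn this into a single statistic per relevant predictor, which handles false negatives and false positives together. No models are counted and no function classes are covered. Beyond basic probability and Fourier analysis, the only tool is Fischer's determinant inequality.

Several ingredients are borrowed. The underlying mechanism, that a rough truth forces a rescaling level which oversized models cannot afford, comes from \cite{JT}. That work builds on the lower bounds of \cite{Cas,VZ11}; see \cite{HS} for related bounds on the rescaling level in the white noise model. Bounding a posterior numerator by a test and Fubini's theorem goes back to Schwartz \cite{Sch}, and our statistic has the product form used in testing by betting \cite{Sha}. The denominator is treated by the information-theoretic method of \cite{Bar,SKF}. What we add is the truncated finite difference statistic of Section~\ref{sec:num} and the reduction of the theorem to it.

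\section{GP Regression with Stochastic Variable Selection}

The data $D_n=\{(X_i,Y_i):1\le i\le n\}$ follow \eqref{eq:model} with known $\sigma>0$, and the $X_i$ are independent draws from a law $Q_n$ on $\R^{d_n}$. We write $\E_f$ for expectation when the regression function is $f$, and $\E^*$ for expectation under the true function $f_n^*$. An event holds \emph{with high probability} if its probability under $f_n^*$ tends to one.

\subsection{Prior specification}

The prior $\Pi_n$ of \cite{JT} generates a triple $(\Gamma,A,f)$ as follows.
\begin{enumerate}
\item The selection $\Gamma\in\{0,1\}^{d_n}$ equals $\gamma$ with probability $q_n(|\gamma|)/\binom{d_n}{|\gamma|}$, where $q_n$ is a distribution on the model size $|\gamma|=\sum_j\gamma_j$.
\item Given $\Gamma$, the rescaling level $A>0$ has density $\pi_{n,|\Gamma|}$.
\item Given $(\Gamma,A)$, $f$ is a continuous centered GP with covariance $\exp\{-A^2\sum_j\Gamma_j(x_j-x_j')^2\}$.
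\end{enumerate}
Let $L_n(f)$ be the likelihood ratio of $f$ to $f_n^*$. For an event $B$ concerning $(\Gamma,A,f)$, put $Z_n(B)=\int_BL_n(f)\,d\Pi_n$, and write $Z_n$ for the integral over the whole space. Then $\Pi_n(B\mid D_n)=Z_n(B)/Z_n$. By Fubini's theorem, every statistic $U\ge0$ satisfies
\begin{equation}\label{eq:fubini}
\E^*[U\,Z_n(B)]=\int_B\E_f[U]\,d\Pi_n .
\end{equation}

\subsection{Connecting selection consistency with the rescaling level}

Let $\gamma_n^*$ be the true selection and $d_0=|\gamma_n^*|$. The prior is invariant under relabeling of the predictors, so we take the relevant ones to be $x_1,\dots,x_{d_0}$. The rescaling level of $f$ along $x_j$ is $A\Gamma_j$, which is zero when $x_j$ is left out. For any $r>0$,
\begin{equation}\label{eq:split}
\{\Gamma\ne\gamma_n^*\}\ \subset\ \{|\Gamma|>d_0,\ A>r\}\ \cup\ \bigcup_{j=1}^{d_0}\{A\Gamma_j\le r\}.
\end{equation}
Indeed, outside the last $d_0$ events, $A>r$ and all relevant predictors are selected, so a wrong selection must be too large. The first event on the right will be excluded by the prior and the others by the data.

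\section{Main Result}

The assumptions below are those of \cite{JT} or weaker. Fourier transforms are normalized by $\hat F(\lambda)=(2\pi)^{-d_0}\int e^{-\ii\lambda\cdot x}F(x)\,dx$. Constants implied by $\lesssim$ and $\gtrsim$ depend only on quantities that are fixed as $n$ grows, and all statements are for sufficiently large $n$.

\begin{assumption}[Finite sparsity]\label{a:sparse}
For a fixed $d_0\ge1$ and a fixed continuous $f_0$ on $\R^{d_0}$, $f_n^*(x)=f_0(x_1,\dots,x_{d_0})$.
\end{assumption}

\begin{assumption}[Gaussian relevant predictors]\label{a:design}
Under $Q_n$, the vector $(x_1,\dots,x_{d_0})$ is independent of the other predictors and has the $N(0,\xi^2I_{d_0})$ density $g$, for a fixed $\xi>0$.
\end{assumption}

\begin{assumption}[Limited smoothness]\label{a:smooth}
There are $\beta>d_0/2$ and $\alpha\in(\beta,\beta(1+1/d_0))$ such that
\begin{enumerate}
\item $f_0\in H^\beta(\R^{d_0})$, that is, $\int|\hat f_0(\lambda)|^2(1+\|\lambda\|^2)^\beta\,d\lambda<\infty$;
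\item $|\widehat{f_0\sqrt g}(\lambda)|\gtrsim\|\lambda\|^{-\alpha-d_0/2}$ for $\|\lambda\|\ge1$.
\end{enumerate}
\end{assumption}

By part 1 and the Cauchy--Schwarz inequality, $\hat f_0$ is integrable, so $f_0$ is bounded. The condition $\alpha<\beta(1+1/d_0)$ says exactly that
\begin{equation}\label{eq:gap}
b:=\frac{d_0}{2\beta+d_0}\ <\ \kappa:=\frac{d_0+1}{2\alpha+d_0+1}.
\end{equation}

\begin{assumption}[Rescaling measures]\label{a:scale}
There are positive constants $a_0,C_1,C_2,C_3,D_1,D_2$ such that, for all $a\ge a_0$ and $d>d_0$,
\[
\pi_{n,d_0}(a)\ge D_1e^{-C_1a^{d_0}\log^{d_0+1}a},\qquad
\pi_{n,d}(a)\le D_2\,d^{C_3}a^{d-1}e^{-C_2a^d}.
\]
\end{assumption}

\begin{assumption}[Growth of $d_n$ and mass of the true size]\label{a:growth}
For some $c<\kappa$, we have $\log d_n+\log\{1/q_n(d_0)\}\lesssim n^c$.
\end{assumption}

In the numbering of the arXiv version of \cite{JT}, our Assumptions \ref{a:sparse}--\ref{a:scale} follow from their Assumptions 2, 1, 4 and 5, respectively. Their Assumptions 6 and 7(1) give our Assumption~\ref{a:growth} with $c=b$, which is admissible by \eqref{eq:gap}. The next result therefore contains their main result, Theorem 3.1.

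\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:sparse}--\ref{a:growth}, for every $w<\kappa$,
\[
\Pi_n(\Gamma\ne\gamma_n^*\mid D_n)\le e^{-n^w}\quad\text{with high probability.}
\]
In particular, $\E^*[\Pi_n(\Gamma\ne\gamma_n^*\mid D_n)]\to0$.
\end{theorem}

\begin{proof}
We may assume $\max(b,c)<w<\kappa$. Fix $w'\in(w,\kappa)$ and put $u=1/(2\alpha+d_0+1)$, so that
\[
\kappa=(d_0+1)u=1-2\alpha u.
\]
Apply \eqref{eq:split} with $r=n^u$. Once $r\ge2$, we have $r^d\ge(n^\kappa+2^d)/2$ for all $d>d_0$. Hence, by \eqref{eq:fubini} with $U=1$ and Assumption~\ref{a:scale},
\[
\E^*Z_n(|\Gamma|>d_0,\,A>r)\le\sup_{d>d_0}\int_r^\infty\pi_{n,d}(a)\,da
\lesssim\sup_{d>d_0}d^{C_3}e^{-C_2r^d}\lesssim e^{-C_2n^\kappa/2}.
\]
By Markov's inequality, $Z_n(|\Gamma|>d_0,A>r)\le e^{-n^{w'}}$ with high probability. Proposition~\ref{prop:num} below gives the same bound for each $Z_n(A\Gamma_j\le r)$, $j\le d_0$, and Proposition~\ref{prop:den} gives $Z_n\ge e^{-n^w}$. Thus, with high probability,
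\[
\Pi_n(\Gamma\ne\gamma_n^*\mid D_n)\le(d_0+1)\,e^{n^w-n^{w'}}\le e^{-n^w}.
\]
The last assertion follows because posterior probabilities are at most one.
\end{proof}

\section{Marginal Likelihood via Gaussian Determinants}\label{sec:den}

To bound $Z_n$ from below, only the true model is needed. Its marginal likelihood at a fixed rescaling level is explicit, and the gap in \eqref{eq:gap} lets us be generous with logarithms.

\begin{proposition}\label{prop:den}
Under Assumptions \ref{a:sparse}--\ref{a:growth}, for every $w>\max(b,c)$, $Z_n\ge e^{-n^w}$ with high probability.
\end{proposition}

The proof splits the log marginal likelihood into a determinant and a quadratic form, as in \cite{SKF}. The determinant bound is a version, with explicit dependence on the rescaling level, of the one in \cite{SKKS}; local Taylor expansions serve a similar purpose in \cite{WZ}. The frequency cutoff is that of \cite{VZ11,JT}. We prove both bounds in full. We use Fischer's inequality \cite[Section 7.8]{HJ}: the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks.

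\begin{proof}
In this proof $d=d_0$, and $X_i$ stands for its first $d$ coordinates. For $a\ge1$ let
\[
K=\big(e^{-a^2\|X_i-X_{i'}\|^2}\big)_{i,i'\le n},\qquad \Sigma=\sigma^2I+K,\qquad \ff=(f_0(X_i))_{i\le n}.
\]
Let $Z_{n,a}$ be the prior mean of $L_n(f)$ given $(\Gamma,A)=(\gamma_n^*,a)$. It is the ratio of the $N(0,\Sigma)$ density to the $N(\ff,\sigma^2I)$ density at $(Y_1,\dots,Y_n)$. Since $\sigma^2\operatorname{tr}\Sigma^{-1}\le n$,
\begin{equation}\label{eq:kl}
\E^*[-2\log Z_{n,a}\mid X_1,\dots,X_n]\le\log\det(I+K/\sigma^2)+\ff^\top\Sigma^{-1}\ff .
\end{equation}

\medskip\noindent\textbf{The determinant.}
Tile $\R^d$ by cubes of side $1/a$. By Fischer's inequality, $\log\det(I+K/\sigma^2)$ is at most the sum, over the occupied cubes, of the same quantity computed from the points in one cube. In a cube with center $x_0$, use the coordinates $y=a(x-x_0)\in[-\frac12,\frac12]^d$. Expanding $e^{2y\cdot y'}$ gives, in multi-index notation,
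\[
e^{-\|y-y'\|^2}=\sum_{m\in\mathbb N_0^d}p_m(y)p_m(y'),\qquad
p_m(y)=e^{-\|y\|^2}\sqrt{2^{|m|}/m!}\;y^m,\qquad p_m(y)^2\le2^{-|m|}.
\]
So the corresponding block of $K$ is $PP^\top$, where column $m$ of $P$ has squared norm at most $n2^{-|m|}$. Now use $\det(I+PP^\top/\sigma^2)=\det(I+P^\top P/\sigma^2)$ and Fischer's inequality with $1\times1$ blocks, first for finitely many columns and then in the limit. The contribution of the cube is at most
\[
\sum_m\log\Big(1+\frac{n2^{-|m|}}{\sigma^2}\Big)\le\frac{(n/\sigma^2)^\delta}{\delta\,(1-2^{-\delta})^d}\lesssim\log^{d+1}n,
\]
where we used $\log(1+x)\le x^\delta/\delta$ with $\delta=1/\log n$. At most $(2a\log n+2)^d$ cubes meet $[-\log n,\log n]^d$, and the expected number of points outside this set tends to zero. Therefore
\begin{equation}\label{eq:det}
\E^*\log\det(I+K/\sigma^2)\lesssim a^d\log^{2d+1}n.
\end{equation}

\medskip\noindent\textbf{The quadratic form.}
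Write $f_0=f_1+f_2$, where $\hat f_1=\hat f_0\one\{\|\lambda\|\le a\}$. Put $v=\Sigma^{-1}\ff$ and $S(\lambda)=\sum_iv_ie^{\ii\lambda\cdot X_i}$. Then $v^\top Kv=\int|S|^2\rho$, where $\rho$ is the $N(0,2a^2I_d)$ density, and $\rho\gtrsim a^{-d}$ on $\{\|\lambda\|\le a\}$. The inequality $2xy\le x^2+y^2$ gives
\begin{align*}
2\sum_iv_if_1(X_i)&\le2\int_{\|\lambda\|\le a}|S|\,|\hat f_0|\le v^\top Kv+\int_{\|\lambda\|\le a}|\hat f_0|^2/\rho,\\
2\sum_iv_if_2(X_i)&\le\sigma^2\|v\|^2+\sigma^{-2}\sum_if_2(X_i)^2.
\end{align*}
Add these and use $\ff^\top\Sigma^{-1}\ff=2v^\top\ff-v^\top Kv-\sigma^2\|v\|^2$. Since $g$ is bounded, Plancherel's identity and Assumption~\ref{a:smooth}(1) give $\E^*f_2(X_i)^2\lesssim a^{-2\beta}$. Therefore
\begin{equation}\label{eq:quad}
\E^*[\ff^\top\Sigma^{-1}\ff]\lesssim a^d+na^{-2\beta}.
\end{equation}

\medskip\noindent\textbf{Averaging over the rescaling level.}
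Let $a_n=n^{1/(2\beta+d)}$, so that $a_n^d=na_n^{-2\beta}=n^b$. We have $\Pi_n(\Gamma=\gamma_n^*)\ge q_n(d)\,d_n^{-d}$, so by Jensen's inequality
\[
\log Z_n\ge\log q_n(d)-d\log d_n+\int_{a_n}^{a_n+1}\{\log\pi_{n,d}(a)+\log Z_{n,a}\}\,da.
\]
By \eqref{eq:kl}--\eqref{eq:quad} and Assumptions \ref{a:scale} and \ref{a:growth}, $\E^*[-\log Z_n]\lesssim n^c+n^b\log^{2d+1}n=o(n^w)$. The positive part of $\log Z_n$ has mean at most $\E^*Z_n=1$, so its negative part has mean $o(n^w)$. Markov's inequality completes the proof.
\end{proof}

\section{Excluding Small Rescaling Levels via Finite Differences}\label{sec:num}

The next bound holds for any prior on $(\Gamma,A)$ and any dimension $d_n$.

\begin{proposition}\label{prop:num}
Under Assumptions \ref{a:sparse}--\ref{a:smooth}, let $j\le d_0$, $u>0$ and $0<w<1-2\alpha u$. Then $Z_n(A\Gamma_j\le n^u)\le e^{-n^w}$ with high probability.
\end{proposition}

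We construct a statistic $U_n\ge0$ that is very large under the truth, but has bounded mean under the prior on $\{A\Gamma_j\le n^u\}$. The claim then follows from \eqref{eq:fubini}.

\begin{proof}
Fix $u'>u$ with $w<1-2\alpha u'$, and an integer $k\ge1/(u'-u)$. Put
\[
h=n^{-u'},\qquad M=\log n,\qquad \theta=M^{-2}.
\]
Write $x=(t,z)$ with $t=x_j$, and let $s(t)$ be the square root of the $N(0,\xi^2)$ density. By Assumption~\ref{a:design}, $dQ_n=s^2\,d\mu$, where $\mu$ is the product of Lebesgue measure in $t$ and the law of $z$. Define the normalized $k$th difference
\[
\Delta F(t,z)=2^{-k}\sum_{l=0}^k(-1)^{k-l}\binom kl F(t+lh,z).
\]
Its adjoint $\Delta^*$ in $L_2(\mu)$ is obtained by replacing $h$ with $-h$. The absolute values of the coefficients sum to one, so $\Delta^*$ is a contraction.

\medskip\noindent\textbf{The statistic.}
Set
\[
\phi=\one\{|t|\le1/h\}\,\Delta(sf_n^*),\qquad \eta^2=\int\phi^2\,d\mu,\qquad \psi=\frac{\Delta^*\phi}{s},
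\]
\[
U_n=\prod_{i=1}^n\{1+\theta\psi(X_i)Y_i\}\,\one\{|Y_i|\le M\}.
\]
For $|t|\le1/h$, the numbers $s(t),s(t+h),\dots,s(t+kh)$ lie within a constant factor of one another. As $f_0$ is bounded, it follows that for all $(t,z)$,
\begin{equation}\label{eq:phi}
|\phi(t,z)|\lesssim s(t+lh),\qquad l=0,\dots,k.
\end{equation}
Hence $|\psi|\lesssim1$. Because $\theta M\to0$, we have $|\theta\psi(X_i)Y_i|\le\frac12$ whenever $|Y_i|\le M$, and so $U_n\ge0$. For bounded measurable $F$,
\begin{equation}\label{eq:adj}
\int\psi F\,dQ_n=\int\phi\,\Delta(sF)\,d\mu.
\end{equation}
In particular $\int\psi f_n^*\,dQ_n=\eta^2$. Also $\int\psi^2\,dQ_n=\int(\Delta^*\phi)^2\,d\mu\le\eta^2$.

\medskip\noindent\textbf{Under the truth.}
By Plancherel's identity and Assumption~\ref{a:smooth}(2),
\[
\int\{\Delta(sf_n^*)\}^2\,d\mu=(2\pi)^{d_0}\int\sin^{2k}(h\lambda_j/2)\,\big|\widehat{f_0\sqrt g}(\lambda)\big|^2\,d\lambda\gtrsim h^{2\alpha},
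\]
as one sees by integrating over $[1/h,2/h]^{d_0}$ only. The region $|t|>1/h$ contributes at most $\|f_0\|_\infty^2\,Q_n(|t|>1/h-k)=o(h^{2\alpha})$ to the left side. Thus $n\eta^2\gtrsim n^{1-2\alpha u'}\to\infty$.

The independent variables $V_i=\psi(X_i)Y_i$ have $\E^*V_i=\eta^2$ and $\E^*V_i^2\le(\|f_0\|_\infty^2+\sigma^2)\eta^2$. So $\sum_iV_i=n\eta^2\{1+o_P(1)\}$ and $\sum_iV_i^2=O_P(n\eta^2)$. Moreover, $\max_i|Y_i|\le M$ with high probability. Since $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$, and $\theta\to0$, we get
\begin{equation}\label{eq:large}
\log U_n\ge\theta\sum_iV_i-\theta^2\sum_iV_i^2\ge\tfrac12\theta n\eta^2\quad\text{with high probability.}
\end{equation}

\medskip\noindent\textbf{Truncation pays for its own bias.}
Let $F$ be any real measurable function on $\R^{d_n}$, and put $\bar F=F\one\{|F|\le M\}$. For a constant $C$ not depending on $F$, at every point $(t,z)$,
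\[
\phi\,\Delta(s\bar F)\le|\phi\,\Delta(sF)|+CM\sum_{l=0}^ks(t+lh)^2\,\one\{|F(t+lh,z)|>M\}.
\]
This is trivial if $|t|>1/h$, since then $\phi=0$. If all the indicators vanish, then $\Delta(s\bar F)=\Delta(sF)$. If $|t|\le1/h$ and the $l$th indicator equals one, then $|\Delta(s\bar F)|\lesssim Ms(t+lh)$, and \eqref{eq:phi} gives the claim. Integrating against $\mu$ and applying \eqref{eq:adj} to $\bar F$, we obtain
\begin{align*}
J(F)&:=\int(1+\theta\psi F)\,\one\{|F|\le M\}\,dQ_n=1-Q_n(|F|>M)+\theta\int\psi\bar F\,dQ_n\\
&\le1+\theta\int|\phi\,\Delta(sF)|\,d\mu-\{1-C(k+1)\theta M\}\,Q_n(|F|>M).
\end{align*}
The last term can be dropped, because $\theta M\to0$. Let $\nu$ be the probability measure proportional to $s\,d\mu$. By \eqref{eq:phi} and $\theta\to0$, we have $\theta|\phi|\,d\mu\le d\nu$. Hence
\begin{equation}\label{eq:J}
0\le J(F)\le1+\int|\Delta(sF)|\,d\nu.
\end{equation}

\medskip\noindent\textbf{Under the prior.}
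Let $\epsilon\sim N(0,\sigma^2)$ be a single scalar independent of $f$, and take $F=f+\epsilon$. The observations are independent, so \eqref{eq:J} and two uses of Jensen's inequality give
\begin{equation}\label{eq:jensen}
\E_fU_n=\{\E_\epsilon J(F)\}^n\le\E_\epsilon\exp\Big\{n\int|\Delta(sF)|\,d\nu\Big\}\le\int\E_\epsilon\,e^{n|\Delta(sF)(x)|}\,\nu(dx).
\end{equation}
Now draw $f$ from the prior, given values of $(\Gamma,A)$ with $a:=A\Gamma_j\le n^u$. For every fixed $z$, and whichever other predictors are selected, the process $t\mapsto f(t,z)$ has covariance $e^{-a^2(t-t')^2}=\E e^{\ii\Lambda(t-t')}$, where $\Lambda\sim N(0,2a^2)$. Thus $\Delta(sF)(t,z)$ is a centered Gaussian variable with variance
\[
\tau^2=\sigma^2|\Delta s(t)|^2+\E\big|\Delta(se^{\ii\Lambda\,\cdot})(t)\big|^2.
\]
Any smooth function $G$ of $t$ satisfies $|\Delta G|\le h^k\|G^{(k)}\|_\infty$, and each derivative of $s$ is bounded. By the product rule, $|\Delta(se^{\ii\lambda\,\cdot})|\lesssim h^k(1+|\lambda|)^k$ for all $\lambda\in\R$. Consequently
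\[
\tau^2\lesssim h^{2k}(1+a)^{2k}\lesssim n^{-2k(u'-u)}\le n^{-2},
\]
uniformly in $x$ and in such $(\Gamma,A)$. The mean of $e^{n|\Delta(sF)(x)|}$ over $f$ and $\epsilon$ is therefore at most $2e^{n^2\tau^2/2}\lesssim1$.

\medskip\noindent\textbf{Conclusion.}
Let $B=\{A\Gamma_j\le n^u\}$. By \eqref{eq:fubini}, \eqref{eq:jensen} and the last bound, $\E^*[U_nZ_n(B)]\lesssim1$. So $U_nZ_n(B)\le n$ with high probability. Together with \eqref{eq:large}, this yields
\[
Z_n(B)\le n\,e^{-\theta n\eta^2/2}\le e^{-n^w}\quad\text{with high probability,}
\]
because $\theta n\eta^2\gtrsim n^{1-2\alpha u'}/\log^2n$ and $1-2\alpha u'>w>0$.
\end{proof}

\section{Discussion}

The proof compares three exponents. The true model costs about $n^{\max(b,c)}$ in log marginal likelihood. A rescaling level below $n^u$ along a relevant predictor costs at least about $n^{1-2\alpha u}$ in fit. A level above $n^u$ in an oversized model costs at least about $n^{(d_0+1)u}$ in log prior mass. The last two exponents balance at $\kappa$, which explains the upper limit on $\alpha$ in Assumption~\ref{a:smooth}.

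\subsection{Design and prior assumptions}

The statistic $U_n$ involves only the responses and the relevant predictors. The other predictors may therefore have any joint law, provided they are independent of the relevant ones. Since one statistic serves for models of all sizes, the penalty on large models in Assumption 7(2) of \cite{JT} is unnecessary. Nor have we used their conditions $\xi^2>2/e$ and $A\ge1/\xi$, or a separate assumption on signal strength. Assumption~\ref{a:scale} covers, for instance, the choice in which $A^{|\Gamma|}$ is standard exponential.

\subsection{Growth of the design dimension}

It is asked in \cite{JT} whether selection can remain consistent when $\log d_n$ grows faster than $n^b$. Theorem~\ref{thm:main} shows that it does, for $\log d_n\lesssim n^c$ with any $c<\kappa$. We do not know whether $\kappa$ is the best exponent for this prior.

\subsection{Selection without estimation}

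Our argument concerns the posterior of $\Gamma$. It neither uses nor reproves the $L_2(Q_n)$ contraction theorem and the small ball estimates that serve as intermediate results in \cite{JT}. Like the original proof, it depends on limited smoothness, and says nothing about infinitely smooth regression functions.

\end{document}
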